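\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}

\title{Random Utility with Coarse Data\\ on Incomplete Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kono, Saito and Sandroni give a nonredundant characterization of the random utility model when one group of alternatives is unobservable and every superset of an observed menu is observed. We relax both assumptions. The analyst sees only the shares of categories of alternatives. There may be any number of categories, and they may be subdivided in larger menus. The menus need only be \emph{cycle-closed}, which allows union-closed, nested and interval domains. For all such data we characterize random utility by a system with exactly one inequality for each facet. The condition on menus is exact: the Block--Marschak inequalities characterize random utility on a domain if and only if the domain is cycle-closed.
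\end{abstract}

\section{Introduction}

An analyst sees how a population divides among the alternatives in several menus, and asks whether one distribution of rankings accounts for everything she sees. For complete data, \citet{falmagne} showed that the answer is yes exactly when all Block--Marschak (BM) polynomials are nonnegative. \citet{kss}, henceforth KSS, extended this theorem to data in which the choice frequencies of a set $X^*$ of alternatives are missing. Their list of inequalities contains no redundancy.

The theorem of KSS rests on two assumptions. The first is that only one group of alternatives is pooled, and all other alternatives are observed one by one. This excludes data in which several firms each report only their total sales. The second is that the observed menus form an upper set. If one binary menu is observed and there are $n$ alternatives, at least $2^{n-2}$ menus must then be observed. This excludes simple designs, such as offering all price ranges of a product line.

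This paper relaxes both assumptions and determines how far the second can be relaxed. At each menu, the analyst observes the shares of the cells of a partition of the alternatives. The partition may depend on the menu, provided that it becomes finer as the menu grows. Of the menus we ask only that, whenever some of them overlap in a cycle, their union is also a menu. We call such a domain cycle-closed.

Our main result, Theorem~\ref{thm:main}, is a nonredundant characterization for all such data. It consists of a single family of inequalities, each a weighted sum of BM polynomials of categories. On union-closed domains all weights are zero or one, and on upper sets with fixed categories we list the inequalities in closed form. The two conditions of KSS are the instances for a one-element category and for the category $X^*$. The list also contains an inequality that is absent from their statement and is needed on some of their domains (Remark~\ref{rem:missing}).

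We then ask whether the assumption on menus can be dropped. Theorem~\ref{thm:exact} shows that it cannot even be weakened: Falmagne's theorem holds on a domain if and only if the domain is cycle-closed. Proposition~\ref{prop:weights} shows that general weights cannot be avoided either. With only two unobservable alternatives, every list of positive integers occurs, up to scale, among the coefficients of some facet.

The proofs build on the network of \citet{fiorini}, with two changes. The nodes are the observed menus only, so an arc may have several heads. And we interpret the BM polynomial of a category as the net outflow from a node along the arcs of that category. Nonredundancy comes from one further fact: every facet contains, for every menu, a ranking that passes through that menu.

\subsection{Motivating Example}\label{sec:example}

One firm sells products $a$ and $b$, and another sells $c$ and $d$. Only firm totals are recorded. Let $p(D)$ be the share of the first firm in menu $D$, and suppose that the data are as follows.
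\[
\begin{array}{c|cccc}
D & ac,\ ad,\ bc,\ bd & abc,\ abd & acd,\ bcd & abcd\\ \hline
p(D) & 1/2 & 3/4 & 2/5 & 1/2
\end{array}
\]
No product is observed individually, so the theorem of KSS does not apply. The data look reasonable, since each firm gains when it adds a product and loses when its rival does.

Nevertheless, no distribution of rankings generates them. By inclusion--exclusion, the fraction of consumers who rank both $a$ and $b$ above $c$ would be
\[
p(ac)+p(bc)-p(abc)=1/4 .
\]
The fraction who rank both $a$ and $b$ above both $c$ and $d$ would be
\[
p(acd)+p(bcd)-p(abcd)=3/10 .
\]
The second group is part of the first, so this is impossible. Corollary~\ref{cor:upper} shows that the violated restriction is one of exactly eighteen independent inequalities that characterize random utility in this market.

\subsection{Related Literature}

The closest work is KSS. We take from them the problem, the use of a feasibility theorem for flows with missing values, and the terms ``test collection'' and ``essential.'' For complete data, the BM inequalities go back to \citet{bm}, their sufficiency to \citet{falmagne}, and the identification of the facets to \citet{suck02} and \citet{fiorini}. \citet{mcfadden} and \citet{suck16} treat upper sets of fully observed menus. In a recent account, \citet{csz} list these results and that of KSS as the cases in which a BM characterization is available. We know of no earlier facet description for several pooled categories or for general cycle-closed domains.

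On arbitrary domains, \citet{mr} and \citet{turansick} give characterizations with infinitely many inequalities. \citet{turansick} and \citet{csz} also test the model by extending the data to all subsets of alternatives. Our network has only as many nodes as there are observed menus. \citet{lss} study categories whose composition is unknown and may vary across menus, whereas the analyst here knows what each menu contains. For deterministic choice, \citet{caradonna} characterizes the domains on which the weak axiom implies rationalizability, by a condition on how cycles are covered by menus. Theorem~\ref{thm:exact} answers an analogous question for the BM inequalities.

Three of our tools are known in other settings. Flows on arcs with several heads were used by \citet{mrc} to describe the polyhedra of dynamic programs. When intersecting menus always have their union in the domain, the trees traced by rankings are those that \citet{postnikov} attaches to building sets. The decomposition of monotone functions into indicators of upper sets is standard; see \citet{stanley}. We prove the versions that we need.

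\section{Model}

Let $X$ be a finite set of alternatives. The \emph{domain} $\D$ is a nonempty collection of subsets of $X$, each with at least two elements. Its members are called \emph{menus}. We often omit braces around singletons.

\begin{definition}
A \emph{cycle} consists of $k\ge2$ distinct menus $D_1,\dots,D_k$ and distinct alternatives $x_1,\dots,x_k$ such that $x_i\in D_i\cap D_{i+1}$ for all $i$, where $D_{k+1}=D_1$. The domain is \emph{cycle-closed} if $D_1\cup\dots\cup D_k\in\D$ for every cycle.
\end{definition}

\begin{definition}
A \emph{classification} assigns to each menu $D$ a partition $\Pi_D$ of $X$ into \emph{categories}, such that
\begin{itemize}
\item[(i)] if $D\subseteq E$ are menus, then $\Pi_E$ refines $\Pi_D$; and
\item[(ii)] each menu $D$ meets at least two categories of $\Pi_D$.
\end{itemize}
\end{definition}

Condition (ii) is a normalization. A menu that lies inside one category carries no information and can be discarded. By (i), discarding all such menus preserves cycle-closedness.

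We write $[x]_D$ for the category of $\Pi_D$ that contains $x$. A classification is \emph{fixed} if $\Pi_D$ does not depend on $D$, and \emph{finest} if all categories are singletons. The analyst observes a share for each pair in
\[
\M=\{(D,C)\mid D\in\D,\ C\in\Pi_D,\ C\cap D\ne\emptyset\}.
\]
A \emph{dataset} is a vector $\rho\in\R^{\M}$ such that $\sum_C\rho(D,C)=1$ for every menu $D$. We leave nonnegativity out of this definition so that our theorem lists every facet.

\subsection{Examples}

\noindent\textbf{Example 1 (Unobservable alternatives):} Let $\D$ be an upper set, meaning that $D\in\D$ and $D\subseteq E\subseteq X$ imply $E\in\D$. Take the fixed classification whose categories are $X^*$ and the singletons in $\tilde X=X\setminus X^*$. This is the model of KSS, with singleton menus and subsets of $X^*$ discarded.

\medskip
\noindent\textbf{Example 2 (Firm totals and disclosure rules):} Let the categories be the product ranges of any number of firms. Alternatively, suppose that each firm's total is published only on some upper set of menus, for instance when enough competitors are present. Then $\Pi_D$ consists of the firms published at $D$ and one residual category.

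\medskip
\noindent\textbf{Example 3 (Sparse designs):} A domain is cycle-closed if it is \emph{union-closed}, as when stores stock arbitrary combinations of whole product lines. It is enough that the union of any two \emph{intersecting} menus is a menu. This covers nested families, the intervals of an ordered set, and the connected vertex sets of a graph. Binary menus that form a forest are also cycle-closed, because they contain no cycle.

\subsection{Random-Utility Rationalization}

A \emph{ranking} is a strict linear order on $X$. For a ranking $\succ$, let $\rho^\succ(D,C)$ be $1$ if the $\succ$-best element of $D$ is in $C$, and $0$ otherwise.

\begin{definition}
A dataset is \emph{random-utility (RU) rationalizable} if it belongs to the convex hull $P$ of the vectors $\rho^\succ$.
\end{definition}

Let $(D,C)\in\M$ and let $E\supseteq D$ be a menu. Then $C$ is a union of categories of $\Pi_E$. We write $\rho(E,C)$ for the sum of $\rho(E,C')$ over $(E,C')\in\M$ with $C'\subseteq C$.

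\begin{definition}
Let $m$ be the M\"obius function of $(\D,\subseteq)$. For $\rho\in\R^\M$, the \emph{BM polynomial} of $(D,C)\in\M$ is
\[
K(\rho,D,C)=\sum_{E\in\D:\,E\supseteq D}m(D,E)\,\rho(E,C).
\]
\end{definition}

On an upper set, $m(D,E)=(-1)^{|E\setminus D|}$, so for $C=\{x\}$ this is the classical polynomial. In general, $K(\rho,D,C)-\rho(D,C)$ depends only on menus strictly larger than $D$. Hence $\rho\mapsto K(\rho,\cdot,\cdot)$ is a linear bijection of $\R^\M$.

\section{Main Results}

We first define the network. A \emph{component} of a set $L\subseteq X$ is a menu that is maximal among the menus contained in $L$. The components of $X$ are called \emph{roots}. An \emph{arc} is a pair $(S,x)$ with $x\in S\in\D$, and $\A$ is the set of arcs. The arc $(S,x)$ \emph{leaves} $S$ and \emph{enters} every component of $S\setminus x$. It may enter several menus or none.

For $\pi\in\R^\M$, put $\pi(T,C)=0$ when $C\cap T=\emptyset$. The \emph{slack} of $\pi$ at an arc is
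\[
s_\pi(S,x)=\pi(S,[x]_S)-\sum_{T:\ (S,x)\text{ enters }T}\pi(T,[x]_T).
\]
The arc is \emph{tight} for $\pi$ if this slack is zero.

\begin{definition}
A nonzero $\pi\in\R^\M$ is a \emph{test function} if $s_\pi\ge0$ at every arc. It is \emph{extreme} if every test function for which all tight arcs of $\pi$ are tight is a multiple of $\pi$. It is \emph{essential} if it is extreme, every menu is left by a tight arc, and every menu other than a root is entered by a tight arc.
\end{definition}

We identify test functions that are positive multiples of each other. There are then finitely many extreme ones. Our main theorem is as follows.

\begin{theorem}\label{thm:main}
Let $\D$ be cycle-closed, and take any classification.

\noindent(a) A dataset $\rho$ is RU-rationalizable if and only if
\begin{equation}\label{eq:main}
\sum_{(D,C)\in\M}\pi(D,C)\,K(\rho,D,C)\ge0
\end{equation}
for every essential test function $\pi$.

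\noindent(b) For each essential test function, some dataset violates its inequality and satisfies those of all other essential test functions. This dataset can be taken strictly positive, unless the violated inequality is itself a constraint $\rho(D,C)\ge0$. Thus the essential test functions correspond one-to-one to the facets of $P$.
\end{theorem}

Under the finest classification, $s_\pi(S,x)=\pi(S,x)$. The extreme test functions are then the indicators of single arcs. Since every menu is left by at least two arcs, we obtain Falmagne's theorem on every cycle-closed domain, together with its facets.

\begin{corollary}\label{cor:finest}
Let $\D$ be cycle-closed and let the classification be finest. A dataset is RU-rationalizable if and only if $K(\rho,D,x)\ge0$ for all $x\in D\in\D$. Such an inequality is redundant exactly when $(D,x)$ is the only arc that enters some menu.
\end{corollary}

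For example, let $\D$ be the set of intervals $[i,j]$, $i<j$, of $\{1,\dots,n\}$. Random utility is then equivalent to
\[
\rho([i,j],x)-\rho([i-1,j],x)-\rho([i,j+1],x)+\rho([i-1,j+1],x)\ge0
\]
for all $x\in[i,j]$, where terms outside the range are omitted.

The test functions are also explicit whenever the network does not branch. Draw an arrow $(S,[x]_S)\to(T,[x]_T)$ between elements of $\M$ whenever $(S,x)$ enters $T$ and $[x]_T$ meets $T$. Call the model \emph{nonbranching} if each arc gives at most one arrow. Every union-closed domain is nonbranching under every classification, because each set has at most one component.

A \emph{test collection} is a nonempty set $\C\subseteq\M$ that contains the tail of every arrow whose head it contains, and that is connected by the arrows between its members when directions are ignored.

\begin{proposition}\label{prop:collections}
In a nonbranching model, the extreme test functions are the indicators of test collections. In particular, each inequality in Theorem~\ref{thm:main} has the form $\sum_{(D,C)\in\C}K(\rho,D,C)\ge0$.
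\end{proposition}

\begin{remark}\label{rem:computation}
One need not enumerate the inequalities to test a dataset. By Lemma~\ref{lem:flow}, rationalizability on a cycle-closed domain is the feasibility of a linear system with $\sum_{D\in\D}|D|$ nonnegative variables. It is therefore decidable in time polynomial in the size of the data and of the classification. Whether a given function is essential is also decidable in polynomial time, since a test function is extreme exactly when its tight constraints have rank $|\M|-1$.
\end{remark}

\subsection{Implication for upper sets}

On the domains considered by KSS, the theorem takes a closed form for any number of categories.

\begin{corollary}\label{cor:upper}
Let $\D$ be an upper set and let the classification be fixed. A dataset is RU-rationalizable if and only if the following hold for every category $C$:
\begin{itemize}
\item[(i)] $\sum_{E\in\E}K(\rho,A\cup E,C)\ge0$, whenever $\emptyset\ne A\subsetneq X\setminus C$ and $\E\subsetneq2^C$ is a nonempty upper set of subsets of $C$ with $A\cup E\in\D$ for all $E\in\E$;
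\item[(ii)] $\sum_{D\in\D:\,D\supseteq X\setminus C}K(\rho,D,C)\ge0$, if $X\setminus C\notin\D$.
\end{itemize}
None of these inequalities is implied by the others.
\end{corollary}

In Section~\ref{sec:example}, each firm contributes eight inequalities of type (i) and one of type (ii). The violated one has $C=\{a,b\}$, $A=\{c\}$ and $\E=\{a,b,ab\}$.

Now consider Example 1. For $C=\{x\}$, condition (i) says that $K(\rho,D,x)\ge0$ when $1<|D|<|X|$. This is the first condition of KSS. For $C=X^*$, substituting $\rho(E,X^*)=1-\sum_{x\in E\cap\tilde X}\rho(E,x)$ gives
\[
K(\rho,D,X^*)=1\{D=X\}+\sum_{x\in\tilde X\setminus D}K(\rho,D\cup x,x)-\sum_{x\in\tilde X\cap D}K(\rho,D,x).
\]
Summing over $D=A\cup E$ with $E\in\E$ turns (i) into their second condition.

\begin{remark}\label{rem:missing}
Condition (ii) for $C=\{x\}$ is $\rho(X,x)\ge0$, which KSS include in their definition of a dataset. Condition (ii) for $C=X^*$ is also a nonnegativity constraint if there is a smallest menu containing $\tilde X$. In general it is a further restriction, which Theorem 3.2 of KSS omits.\footnote{We refer to the arXiv text. Other versions of their paper may differ.}

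To see that it is needed, let $\tilde X=\{a,b\}$, $X^*=\{c,d\}$ and $\D=\{abc,abd,abcd\}$. Put $\rho(abc,a)=\rho(abd,a)=\rho(abcd,X^*)=1$. All BM polynomials of $a$ and $b$ are nonnegative. There is no inequality of type (i) for $X^*$, since every menu contains $\tilde X$. So the conditions of KSS hold. But an agent who chooses $a$ from both $abc$ and $abd$ must choose $a$ from $abcd$. Indeed, (ii) requires $\rho(abc,X^*)+\rho(abd,X^*)\ge\rho(abcd,X^*)$, which fails.
\end{remark}

\subsection{Intuition of the proof}

Imagine an agent who removes alternatives one at a time, starting with her favorite. At a root $S$, she takes the arc $(S,x)$ given by her best element of $S$. This settles her choice in every menu inside $S$ that contains $x$. Each remaining menu inside $S$ lies in a component of $S\setminus x$, and she continues in each of these components. A ranking thus traces a forest of arcs, and a population traces a flow.

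Cycle-closedness makes this picture exact. The components of a set contain no cycle. So each remaining menu lies in only one of them, and choices made separately in different components can always be merged into one ranking. It follows that every flow comes from a population.

The data do not reveal the flow on individual arcs. They reveal $K(\rho,D,C)$, which equals the flow leaving $D$ on arcs $(D,x)$ with $x\in C$, minus the flow entering $D$ on arcs $(T,y)$ with $y\in C$. The left side of \eqref{eq:main} is therefore the expected total slack along an agent's forest. Farkas' lemma shows that the nonnegativity of these expectations is all that the model implies.

It remains to select the facets. If an extreme test function is not essential, all rankings on its face avoid some menu $S$. The BM polynomials at $S$ then vanish on that face, and we show that this cannot happen on a facet. If it is essential, there is a population that uses all of its tight arcs and no others. This population satisfies every other inequality strictly, and a small perturbation gives statement (b).

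\section{Limits of the Characterization}

BM polynomials and test functions are defined on any domain, so one may ask for Theorem~\ref{thm:main} without any hypothesis on $\D$. The next result identifies exactly when the characterization holds.

\begin{theorem}\label{thm:exact}
For any domain $\D$, the following are equivalent.
\begin{itemize}
\item[(i)] $\D$ is cycle-closed.
\item[(ii)] Under every classification, a dataset is RU-rationalizable if and only if \eqref{eq:main} holds for all test functions.
\item[(iii)] Under the finest classification, a dataset is RU-rationalizable if and only if all of its BM polynomials are nonnegative.
\end{itemize}
\end{theorem}

\begin{remark}
Inequalities of another kind are unlikely to cover all domains, even with a single observable alternative $a$. Take all menus $\{a,i\}$ and $\{a,i,j\}$, with $i,j\in X^*$. A ranking gives $a$ the shares $z_i$ and $z_iz_j$, where $z_i=1\{a\succ i\}$, and every $0$--$1$ vector $z$ occurs. Thus $P$ is the correlation polytope, for which membership is NP-complete \citep{pitowsky}. A complete system of inequalities of polynomial size, recognizable in polynomial time as in Remark~\ref{rem:computation}, would certify nonmembership and so imply $\mathrm{NP}=\mathrm{coNP}$.
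\end{remark}

One may also ask whether test collections suffice on every cycle-closed domain. They do not. Let $X=\{a_0,a_1,\dots,a_k,y,z\}$, where each $a_i$ is observed individually and $X^*=\{y,z\}$ is pooled. Let $\D_k$ consist of
\[
T_0=\{a_0,y\},\qquad T_i=\{a_i,z\}\quad(1\le i\le k),\qquad S_I=\{a_0,y,z\}\cup\{a_i\mid i\in I\},
\]
where $I$ ranges over the subsets of $\{1,\dots,k\}$. The menus $T_0,\dots,T_k$ contain no cycle, and any union of menus that includes some $S_I$ is some $S_J$. Hence $\D_k$ is cycle-closed. For $u\in\R^k$, write $u(I)=\sum_{i\in I}u_i$.

\begin{proposition}\label{prop:weights}
Let $u\in\R^k$ be strictly positive, and suppose that it is the only solution of the equations $u(I)=1$, $I\in\I$, for some family $\I$. Then the function
\[
\pi(T_0,X^*)=1,\qquad\pi(T_i,X^*)=u_i,\qquad\pi(S_I,X^*)=\max\{1,u(I)\},
\]
with $\pi=0$ on all other pairs, is essential on $\D_k$. Consequently, for any positive integers $w_1,\dots,w_r$, there is a $k$ and a facet for $\D_k$ in which the coefficients of $\rho(T_1,X^*),\dots,\rho(T_r,X^*)$ are proportional to $w_1,\dots,w_r$.
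\end{proposition}

\section{Concluding Remark}

We have characterized random utility without redundancy for category-level data on every cycle-closed domain, and shown that these are precisely the domains on which Falmagne's theorem holds. The results have three limits. When the network branches, the facets are specified by an efficiently checkable condition rather than a closed formula, and Proposition~\ref{prop:weights} shows that their coefficients can be arbitrary. Theorem~\ref{thm:exact} does not exclude a simple description for a particular coarse classification, or by other inequalities, on a particular domain that is not cycle-closed. Finally, we do not treat categories that become coarser as the menu grows, where the BM polynomials need not be computable from the data.

\appendix
\section*{Appendix}

In Appendices~\ref{app:a} and~\ref{app:b}, $\D$ is cycle-closed. The letters $D,E,S,T$ denote menus. A \emph{selection} is a map $f$ on $\D$ with $f(S)\in S$ for all $S$. We use Farkas' lemma and two standard facts \citep[Chapters 7 and 8]{schrijver}. A pointed polyhedral cone is generated by its finitely many extreme rays. If a finite system of inequalities defines a polytope of full dimension in an affine space, then each facet is defined by one of the inequalities, and one inequality per facet suffices.

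\section{Proof of Statement (a) of Theorem \ref{thm:main}}\label{app:a}

\subsection{Components}

\begin{lemma}\label{lem:components}
Let $L\subseteq X$.
\begin{itemize}
\item[(i)] The components of $L$ contain no cycle. Each menu contained in $L$ is contained in exactly one component of $L$.
\item[(ii)] If $L\neq\emptyset$ and $f$ is a selection, there is an $x\in L$ such that $f(B)=x$ for every component $B$ of $L$ that contains $x$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The union of a cycle of components would be a menu inside $L$ that contains two distinct components. This contradicts their maximality. Two distinct components containing the same menu would share two alternatives, and so would form a cycle.

(ii) Suppose not. For each $x\in L$, choose a component $B(x)\ni x$ with $f(B(x))\ne x$. The map $x\mapsto f(B(x))$ of $L$ into itself has a periodic orbit $x_1,\dots,x_k$, where $k\ge2$ and $x_{i+1}=f(B(x_i))$, with indices modulo $k$. The components $B(x_i)$ are distinct, because $f$ takes distinct values on them. Since $x_{i+1}\in B(x_i)\cap B(x_{i+1})$, they form a cycle. This contradicts (i).
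\end{proof}

\subsection{Flows and rankings}

For $q\in\R^\A$, $D\in\D$ and any $C\subseteq X$, define
\begin{align*}
Rq(D,C)&=\sum_{x\in D\cap C}\ \sum_{S\supseteq D}q(S,x),\\
\partial q(D,C)&=\sum_{x\in D\cap C}q(D,x)-\sum_{\substack{(T,y)\text{ enters }D\\ y\in C}}q(T,y).
\end{align*}
We claim that
\begin{equation}\label{eq:zeta}
Rq(D,C)=\sum_{S\supseteq D}\partial q(S,C).
\end{equation}
Indeed, by Lemma~\ref{lem:components}(i), the arc $(T,y)$ enters exactly one menu containing $D$ if $D\subseteq T\setminus y$, and none otherwise. The coefficient of $q(T,y)$ on the right is therefore
\[
1\{y\in C\}\big(1\{D\subseteq T\}-1\{D\subseteq T\setminus y\}\big)=1\{y\in D\cap C,\ D\subseteq T\},
\]
which is its coefficient on the left.

We also write $Rq$ for the restriction of $Rq$ to $\M$. The value $Rq(E,C)$ is additive in $C$ and vanishes when $C\cap E=\emptyset$. So it agrees with the convention used to define $K$, and M\"obius inversion of \eqref{eq:zeta} gives
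\begin{equation}\label{eq:div}
K(Rq,D,C)=\partial q(D,C)\qquad\text{for all }(D,C)\in\M.
\end{equation}

A \emph{flow} is a vector $q\ge0$ such that $\partial q(S,X)=1\{S\text{ is a root}\}$ for all $S$. Each menu lies in exactly one root. Hence, by \eqref{eq:zeta} and M\"obius inversion, a vector $q\ge0$ is a flow if and only if $Rq(D,X)=1$ for all $D$, that is, if and only if $Rq$ is a dataset.

For a ranking $\succ$, let $L_\succ(x)=\{x\}\cup\{y\mid x\succ y\}$. For an arc $(S,x)$, put $q^\succ(S,x)=1$ if $S$ is a component of $L_\succ(x)$, and $q^\succ(S,x)=0$ otherwise. For $x\in D$, Lemma~\ref{lem:components}(i) gives $\sum_{S\supseteq D}q^\succ(S,x)=1\{D\subseteq L_\succ(x)\}$. Thus $Rq^\succ=\rho^\succ$, and $q^\succ$ is a flow.

We say that $\succ$ \emph{uses} an arc if $q^\succ=1$ there, and \emph{visits} $S$ if it uses an arc leaving $S$. It uses at most one arc leaving $S$, since $q^\succ(S,x)=1$ requires $x$ to be best in $S$. No arc enters a root. The flow equations therefore give:
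\begin{quote}
$(*)$ A ranking visits every root. It visits any other menu if and only if it uses an arc entering that menu, and then it uses exactly one such arc.
\end{quote}
Every arc $(S,x)$ is used by some ranking, namely any ranking with $L_\succ(x)=S$. In particular, every menu other than a root is entered by some arc.

A \emph{path} is a sequence of arcs $(S_1,x_1),\dots,(S_k,x_k)$ in which $S_1$ is a root and $(S_i,x_i)$ enters $S_{i+1}$ for $i<k$. Tracing entering arcs backwards shows that every arc is the last arc of some path. The menus of a path are strictly decreasing, so some selection satisfies $f(S_i)=x_i$ for all $i$.

\begin{lemma}\label{lem:selection}
For every selection $f$ there is a ranking $\succ_f$ that uses only arcs of the form $(S,f(S))$. It uses every arc of every path made of such arcs.
\end{lemma}

\begin{proof}
Start with $L=X$. Take the alternative $x$ given by Lemma~\ref{lem:components}(ii), rank it above the rest of $L$, and repeat with $L\setminus x$. When $x$ is taken, $L=L_{\succ_f}(x)$. So if $\succ_f$ uses $(S,x)$, then $S$ is a component of $L$ that contains $x$, and $f(S)=x$. The second assertion follows from $(*)$ by induction along the path.
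\end{proof}

\begin{lemma}\label{lem:flow}
A dataset $\rho$ is RU-rationalizable if and only if some $q\in\R^\A_+$ satisfies $\partial q(D,C)=K(\rho,D,C)$ for all $(D,C)\in\M$.
\end{lemma}

\begin{proof}
By \eqref{eq:div} and the invertibility of $K$, these equations say that $Rq=\rho$. If $\rho$ is a mixture of the $\rho^\succ$, the same mixture of the $q^\succ$ solves them. Conversely, any nonnegative solution is a flow. It thus suffices to show that every flow $q$ is a mixture of the $q^\succ$. We use induction on the size of the support of $q$.

Choose a selection $f$ with $q(S,f(S))>0$ whenever $q$ is positive on some arc leaving $S$. We claim that $q$ is positive on every arc $(S,f(S))$ used by $\succ_f$. Argue from larger menus to smaller ones. By $(*)$, either $S$ is a root, or $S$ is entered by a used arc, on which $q$ is already known to be positive. In both cases the flow equation at $S$ shows that $q$ is positive on some arc leaving $S$. This proves the claim.

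Let $\lambda$ be the minimum of $q$ over the used arcs. Then $0<\lambda\le1$, since the total flow leaving a root is one. The vector $q'=q-\lambda q^{\succ_f}$ is nonnegative, has smaller support than $q$, and satisfies $Rq'(D,X)=1-\lambda$ for all $D$. If $\lambda=1$, this forces $q'=0$. Otherwise $q'/(1-\lambda)$ is a flow, and the induction hypothesis applies to it.
\end{proof}

\subsection{Test functions}\label{app:test}

Write $\Phi_\pi(\rho)$ for the left side of \eqref{eq:main}. By \eqref{eq:div} and the definition of slack,
\begin{equation}\label{eq:dual}
\Phi_\pi(Rq)=\sum_{(D,C)\in\M}\pi(D,C)\,\partial q(D,C)=\sum_{(S,x)\in\A}s_\pi(S,x)\,q(S,x)
\end{equation}
for all $\pi\in\R^\M$ and $q\in\R^\A$. Thus $\pi\mapsto s_\pi$ is the transpose of $q\mapsto\partial q|_\M$. Lemma~\ref{lem:flow} and Farkas' lemma now give
\begin{equation}\label{eq:farkas}
\rho\in P\iff\Phi_\pi(\rho)\ge0\text{ for all test functions }\pi
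\end{equation}
for every dataset $\rho$.

If $s_\pi\ge0$, then $\pi\ge0$. This follows by induction on $|S|$, because each $(S,C)\in\M$ equals $(S,[x]_S)$ for some $x\in S$. Hence the cone $\{\pi\mid s_\pi\ge0\}$ is pointed, and $s_\pi\neq0$ for every test function. The smallest face of this cone containing $\pi$ consists of the members for which all tight arcs of $\pi$ are tight. So the extreme test functions are exactly the extreme rays, and it suffices to use them in \eqref{eq:farkas}.

Let $H$ be the affine space of datasets. It has positive dimension, since every menu meets two categories. Let $\bar q$ be the average of $q^\succ$ over all rankings, and let $\bar\rho=R\bar q$. As $\bar q$ is strictly positive, \eqref{eq:dual} gives $\Phi_\pi(\bar\rho)>0$ for every test function. Therefore $P$ has full dimension in $H$, and it is defined in $H$ by those extreme test functions that define facets.

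\subsection{Main proof of statement (a)}

\begin{lemma}\label{lem:visit}
For every facet $F$ of $P$ and every menu $S$, some ranking $\succ$ with $\rho^\succ\in F$ visits $S$.
\end{lemma}

\begin{proof}
The facet $F$ is nonempty and is the convex hull of the vectors $\rho^\succ$ that it contains. So the claim holds if $S$ is a root. Suppose that $S$ is not a root and that the claim fails.

Take a path whose last arc $(T,y)$ enters $S$. Since $S$ meets at least two categories, we can choose $(S,C)\in\M$ with $y\notin C$, and then $x\in S\cap C$ and $x'\in S\setminus C$. By Lemma~\ref{lem:selection}, some ranking $\succ_1$ uses $(T,y)$ and $(S,x)$, and some ranking $\succ_2$ uses $(T,y)$ and $(S,x')$.

Consider the linear function $g(\rho)=K(\rho,S,C)$. By \eqref{eq:div}, $g(\rho^\succ)=\partial q^\succ(S,C)$. By $(*)$, this is zero for every ranking that does not visit $S$, so $g$ vanishes on $F$. Also by $(*)$,
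\[
g(\rho^{\succ_1})=1,\qquad g(\rho^{\succ_2})=0.
\]
The first equality shows that $\{\rho\in H\mid g(\rho)=0\}$ is a hyperplane of $H$. It contains the facet $F$, so it is the affine hull of $F$. The second equality then puts $\rho^{\succ_2}$ in the intersection of $P$ with this affine hull, which is $F$. But $\succ_2$ visits $S$, a contradiction.
\end{proof}

Let $\pi$ be an extreme test function that defines a facet $F$, and let $S$ be a menu. Take a ranking as in Lemma~\ref{lem:visit}. Since $\Phi_\pi(\rho^\succ)=0$, equation \eqref{eq:dual} shows that this ranking uses only tight arcs. It uses an arc leaving $S$ and, unless $S$ is a root, an arc entering $S$. Hence $\pi$ is essential.

The essential test functions therefore define all facets of $P$. Their inequalities are valid by \eqref{eq:farkas}. This proves statement (a). \qed

\section{Proof of Statement (b) of Theorem \ref{thm:main}}\label{app:b}

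Fix an essential test function $\pi$. In this proof, ``tight'' means tight for $\pi$.

\medskip
\noindent\textbf{Step 1:} \emph{Some $\rho^0\in P$ satisfies $\Phi_\pi(\rho^0)=0$ and $\Phi_{\pi'}(\rho^0)>0$ for every test function $\pi'$ that is not a multiple of $\pi$.}

Take any tight arc. Every menu other than a root is entered by a tight arc, so this arc ends a path of tight arcs. Every menu is left by a tight arc, so the path extends to a selection $f$ for which all arcs $(S,f(S))$ are tight. By Lemma~\ref{lem:selection}, $\succ_f$ uses the given arc and uses only tight arcs.

Average these flows $q^{\succ_f}$ over all tight arcs. The result $q^0$ is positive exactly on the tight arcs. Let $\rho^0=Rq^0$. By \eqref{eq:dual}, $\Phi_\pi(\rho^0)=0$. Since $\pi$ is extreme, any test function $\pi'$ that is not a multiple of $\pi$ has positive slack at some tight arc. Hence $\Phi_{\pi'}(\rho^0)>0$.

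\medskip
\noindent\textbf{Step 2:} \emph{For small $\varepsilon>0$, the dataset $\rho^\varepsilon=(1+\varepsilon)\rho^0-\varepsilon\bar\rho$ has the required properties.}

We have $\Phi_\pi(\rho^\varepsilon)=-\varepsilon\Phi_\pi(\bar\rho)<0$. By Step 1, the finitely many other essential inequalities remain strict for small $\varepsilon$.

For positivity, fix $(D,C)\in\M$. Since $K$ is invertible, there is a nonzero $\pi'$ with $\Phi_{\pi'}(\rho)=\rho(D,C)$ for all $\rho\in\R^\M$. As $Rq(D,C)\ge0$ for all $q\ge0$, equation \eqref{eq:dual} shows that $\pi'$ is a test function. If it is a multiple of $\pi$, the violated inequality is $\rho(D,C)\ge0$. Otherwise $\rho^0(D,C)>0$ by Step 1, and so $\rho^\varepsilon(D,C)>0$ for small $\varepsilon$.

\medskip
The essential inequalities thus define the full-dimensional polytope $P$, and none can be omitted. They therefore correspond one-to-one to its facets. \qed

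\section{Proof of the Remaining Results}

\subsection{Proof of Proposition \ref{prop:collections}}

In a nonbranching model, the slack of an arc is $\pi(v)-\pi(v')$ if the arc gives an arrow $v\to v'$. It is $\pi(v)$, with $v=(S,[x]_S)$, if the arc $(S,x)$ gives no arrow. Test functions are nonnegative, as shown in Section~\ref{app:test}. So they are exactly the nonzero, nonnegative functions that are nonincreasing along arrows. In particular, the indicator $1_\C$ of a test collection is a test function.

Let $\pi$ be extreme, and let $\C$ be a maximal connected subset of $\{v\mid\pi(v)>0\}$. Then $\C$ is a test collection. Suppose that $1_\C$ has positive slack at an arc. The corresponding $v$ is in $\C$, and the arc gives either no arrow or an arrow $v\to v'$ with $v'\notin\C$. In the latter case $\pi(v')=0$ by maximality. In both cases the slack of $\pi$ is $\pi(v)>0$. Thus all tight arcs of $\pi$ are tight for $1_\C$, and $\pi$ is a multiple of $1_\C$.

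Conversely, let $\C$ be a test collection, and let $\pi$ be a test function for which all tight arcs of $1_\C$ are tight. If $(S,C)\notin\C$ and $x\in S\cap C$, then $(S,x)$ is tight, and its arrow, if any, ends outside $\C$. By induction on $|S|$, $\pi$ vanishes outside $\C$. Arrows within $\C$ come from tight arcs, so $\pi$ is constant on the connected set $\C$. Hence $1_\C$ is extreme. \qed

\subsection{Proof of Corollary \ref{cor:upper}}

An upper set is union-closed, and its only root is $X$. The arc $(S,x)$ enters $S\setminus x$ if this is a menu, and enters nothing otherwise. An arrow therefore keeps the category $C$ fixed and deletes one element of $C$ from the menu. So the test collections are the sets
\[
\C=\{(A\cup E,C)\mid E\in\E\},
\]
where $\emptyset\ne A\subseteq X\setminus C$, and $\E\subsetneq2^C$ is a nonempty upper set with $A\cup E\in\D$ for all $E\in\E$. Each such set is connected through $(A\cup C,C)$.

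It remains to decide when $1_\C$ is essential. All arcs $(S,x)$ with $x\notin C$ are tight, so every menu is left by a tight arc. A menu $T\ne X$ is entered by the arcs $(T\cup y,y)$ with $y\notin T$. Such an arc fails to be tight exactly when $y\in C$, $(T\cup y,C)\in\C$ and $(T,C)\notin\C$. If this holds for all $y\notin T$, then $T\supseteq X\setminus C$, and so $A=X\setminus C$. Thus $1_\C$ is essential whenever $A\ne X\setminus C$, which gives (i).

Let $A=X\setminus C$. If some menu $T\supseteq A$ has $(T,C)\notin\C$, a maximal such menu differs from $X$ and is entered by no tight arc. If there is no such menu, $1_\C$ is essential. The latter case means that $\C$ comprises all menus containing $X\setminus C$. Since $\emptyset\notin\E$, this is possible exactly when $X\setminus C\notin\D$, which gives (ii). Now apply Theorem~\ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:exact}}

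By \eqref{eq:farkas}, (i) implies (ii). Under the finest classification the test functions are the nonzero nonnegative vectors, so (ii) implies (iii). Assume (iii). Suppose that a cycle $D_1,\dots,D_k$, with alternatives $x_1,\dots,x_k$, has union $U\notin\D$. We derive a contradiction.

\medskip
\noindent\textbf{Step 1:} \emph{Each menu $D\subseteq U$ lies in exactly one component of $U$.}

Take $x\in D$ and a ranking with $L_\succ(x)=U$. For menus $E\supseteq D$ we have $\rho^\succ(E,x)=1\{E\subseteq U\}$. Hence $K(\rho^\succ,B,x)=1$ for every component $B$ of $U$ that contains $D$. By M\"obius inversion,
\[
1=\rho^\succ(D,x)=\sum_{E\supseteq D}K(\rho^\succ,E,x).
\]
All terms are nonnegative by (iii), so there is only one such component.

\medskip
\noindent\textbf{Step 2:} \emph{The components of $U$ contain a cycle.}

Let $D_i'$ be the component that contains $D_i$. These components cover $U$ and $U\notin\D$, so they are not all equal. After rotating the indices, $D'_k\ne D'_1$. Consider the bipartite graph that joins each component to its elements. The walk $D_1',x_1,D_2',\dots,x_{k-1},D_k'$ avoids $x_k$, so it contains a simple path from $D_1'$ to $D_k'$ that avoids $x_k$. Adding $x_k\in D_k'\cap D_1'$ closes a cycle. Write this cycle as $B_1,\dots,B_l$, with distinct alternatives $y_i\in B_i\cap B_{i+1}$ and indices modulo $l$.

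\medskip
\noindent\textbf{Step 3:} \emph{Some dataset has nonnegative BM polynomials but is not RU-rationalizable.}

Fix a ranking $\succ_0$ that places $X\setminus U$ above $U$. For $1\le i\le l$, let $\succ_i$ be obtained from $\succ_0$ by moving $y_i$ to the top of $U$. All these rankings choose the same element from any menu not contained in $U$. Define
\[
\rho(D,\cdot)=
\begin{cases}
\rho^{\succ_i}(D,\cdot)&\text{if }D\subseteq B_i,\\
\rho^{\succ_0}(D,\cdot)&\text{if $D$ lies in no }B_i.
\end{cases}
\]
This is well defined by Step 1.

If $D\subseteq B_i$, then by Step 1 every menu containing $D$ either lies in $B_i$ or is not contained in $U$. So $\rho$ agrees with $\rho^{\succ_i}$ on all menus containing $D$. If $D$ lies in no $B_i$, then $\rho$ agrees with $\rho^{\succ_0}$ on all menus containing $D$. Each BM polynomial of $\rho$ thus equals a BM polynomial of a ranking, and is nonnegative by (iii).

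However, $\rho(B_{i+1},y_{i+1})=1$ and $y_i\in B_{i+1}$. Any ranking in the support of a rationalizing distribution would have $y_{i+1}\succ y_i$ for every $i$, which is impossible. This contradicts (iii). \qed

\subsection{Proof of Proposition \ref{prop:weights}}

The arcs that leave the menus $T_0,\dots,T_k$ enter nothing. The arc $(S_I,y)$ enters the menus $T_i$ with $i\in I$, and $(S_I,z)$ enters only $T_0$. Hence
\[
s_\pi(S_I,y)=\max\{1,u(I)\}-u(I),\qquad s_\pi(S_I,z)=\max\{1,u(I)\}-1.
\]
The arcs $(T_0,y)$ and $(T_i,z)$ have positive slack, and all arcs $(S,a_i)$ are tight. So $\pi$ is a test function.

Let $\pi'$ be a test function for which all tight arcs of $\pi$ are tight. Since $s_{\pi'}(S,a_i)=\pi'(S,a_i)$, it vanishes on the singleton categories. Put $t=\pi'(T_0,X^*)$ and $v_i=\pi'(T_i,X^*)$. For $I\in\I$, both $(S_I,y)$ and $(S_I,z)$ are tight, so $v(I)=t$. The uniqueness of $u$ gives $v=tu$. For every $I$, at least one of these two arcs is tight, so $\pi'(S_I,X^*)=t\,\pi(S_I,X^*)$. Thus $\pi'=t\pi$, and $\pi$ is extreme.

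Every menu contains some $a_i$, and so is left by a tight arc. The menu $S_I\ne X$ is entered by $(S_{I\cup i},a_i)$ for $i\notin I$. The menus $T_1,\dots,T_k$ are entered by $(X,a_0)$, and $T_0$ is entered by $(S_\emptyset,z)$. All these arcs are tight, so $\pi$ is essential. Since $T_i$ is a minimal menu, the coefficient of $\rho(T_i,X^*)$ in \eqref{eq:main} is $u_i$, and $\rho(T_i,a_i)$ does not appear.

Finally, given $w_1,\dots,w_r$, let $N=\max_iw_i$ and $k=r+N+1$. Put $u_i=w_i/N$ for $i\le r$ and $u_i=1/N$ for $i>r$. Let $\I=\{I\mid u(I)=1\}$. The equations for the $N$-element subsets of the last $N+1$ indices force each of those coordinates to equal $1/N$. For $i\le r$, the equation for $i$ together with $N-w_i$ of those indices forces the $i$th coordinate to equal $w_i/N$. So $u$ is the only solution, and Theorem~\ref{thm:main} gives the required facet. \qed

\end{document}
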